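\documentclass{amsart}
\usepackage{amsmath,amssymb,bm}

\newcommand{\real}{\mathbb R}
\newcommand{\complex}{\mathbb C}
\newcommand{\mesh}{\mathcal T}
\newcommand{\X}{\bm X}
\newcommand{\XT}{\mathbb X}
\newcommand{\RT}{\bm{RT}_0}
\newcommand{\Hd}{\bm H^0_{\rm div}(\Gamma)}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bU}{\bm U}
\newcommand{\bV}{\bm V}
\newcommand{\bE}{\bm E}
\newcommand{\bH}{\bm H}
\newcommand{\bZ}{\bm Z}
\newcommand{\bR}{\bm R}
\newcommand{\f}{\bm f}
\newcommand{\n}{\bm n}
\newcommand{\x}{\bm x}
\newcommand{\y}{\bm y}
\newcommand{\h}{{\tt h}}
\newcommand{\ptrace}{\bm\gamma_\parallel}
\newcommand{\divs}{\operatorname{div}_\Gamma}
\newcommand{\curls}{\operatorname{curl}_\Gamma}
\newcommand{\grads}{\operatorname{\mathbf{grad}}_\Gamma}
\newcommand{\curl}{\operatorname{\mathbf{curl}}}
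\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\smallskip\noindent\raisebox{1.5pt}{\tiny\framebox{$#1$}}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Oscillation-free estimates for EFIE on polyhedra]{Oscillation-free a posteriori error estimates for the Electric Field Integral Equation on polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the residual error estimator of Nochetto and Stamm for the Electric Field Integral Equation (EFIE) on a Lipschitz polyhedron. Its known lower bound is global and contains the oscillation of the residual. We remove this term: for every incident electromagnetic field, the estimator is equivalent to the error in $\bm H^{-1/2}_{\rm div}(\Gamma)$, on all shape-regular meshes and for any fixed polynomial degree. Moreover, each indicator is bounded by the error of the computed field near its element. One constant serves all plane waves. We also show that no constant serves all incident fields, and that the equivalence fails for general smooth right-hand sides.
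\end{abstract}

\maketitle

\section{Introduction}

A time-harmonic electromagnetic wave $\bE^{inc}$ with wave number $k$ that hits a perfect conductor $\Omega$ induces a current $\bu$ on $\Gamma=\partial\Omega$. This current belongs to $\X=\bm H^{-1/2}_{\rm div}(\Gamma)$ and solves the Electric Field Integral Equation (EFIE)
\[
\ptrace\Big(k^2\int_\Gamma G_k(\cdot,\y)\bu(\y)\,d\y+\nabla\int_\Gamma G_k(\cdot,\y)\divs\bu(\y)\,d\y\Big)=-\ptrace\bE^{inc},
\]
where $G_k$ is the Helmholtz kernel and $\ptrace$ the tangential trace. On a polyhedron, $\bu$ is singular at edges and vertices. The Boundary Element Method (BEM) therefore calls for locally refined meshes, and for an estimator that neither misses nor exaggerates the error on such meshes.

Nochetto and Stamm \cite{NS} introduced the estimator
\[
\eta^2=\|\h^{1/2}\bR\|_{L^2(\Gamma)}^2+\|\h^{1/2}\curls\bR\|_{L^2(\Gamma)}^2 ,
\]
where $\bR$ is the residual of the lowest order Raviart--Thomas solution $\bU$ and $\h$ is the local mesh size. With $\Pi_0$ denoting elementwise averaging, they proved
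\begin{equation}\label{eq:NS}
\|\bu-\bU\|_{\X}\preceq\eta\preceq\|\bu-\bU\|_{\X}+\|\h^{1/2}(1-\Pi_0)(\bR,\curls\bR)\|_{L^2(\Gamma)} .
\end{equation}
The last term is the oscillation of the residual, not of the data. Since $\bR$ is in general singular along the edges of the mesh, this term has no reason to be small compared with $\eta$. Thus \eqref{eq:NS} does not tell whether $\eta$ decays as fast as the error. To our knowledge it has remained the best lower bound for this estimator.

The same difficulty is familiar from the weighted residual estimators for scalar integral equations \cite{CMS}. Efficiency was obtained on quasi-uniform meshes of curves in \cite{Ca}, and on locally refined meshes of curves, up to higher order terms, in \cite{AFFKP}. In three dimensions, the closest result is that of Aurada, Feischl, F\"uhrer, Karkulik, Melenk and Praetorius \cite{AFFKMP}, who bound the estimator by a weighted $L^2$-norm of the error that is stronger than the energy norm. Convergence rates of adaptive BEM are accordingly measured in terms of the estimator \cite{BBHP,BFPP,FKMP}. Two-sided bounds are available for other estimators, which require fractional norms of the residual \cite{Fa} or the application of a further operator to it \cite{BPC}.

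In this paper we prove that the oscillation in \eqref{eq:NS} can be dropped for every incident field, that is, whenever $\bE^{inc}$ solves Maxwell's equations near $\overline\Omega$:
\begin{equation}\label{eq:main}
C_1^{-1}\|\bu-\bU\|_{\X}\le\eta\le C_3\|\bu-\bU\|_{\X}.
\end{equation}
No data oscillation or higher order term takes its place. The result holds for elements of any fixed degree and on all shape-regular meshes, with no condition on their size or grading. The lower bound is {\it local}: each indicator is controlled by the error of the computed electromagnetic field near its element (Theorem \ref{T:main}). The constant $C_3$ is the same for all plane waves. We also show that $C_3$ cannot be independent of the incident field, and that \eqref{eq:main} fails for general smooth data.

The key step is an inverse inequality for the {\it exact} current (Theorem \ref{T:inverse}). On every shape-regular triangle, the difference between $(\bu,\divs\bu)$ and a polynomial obeys the same inverse estimate as a polynomial. We prove this by at most three successive blow-ups: at a vertex, at an edge, and at a flat point. Blowing up a solution to its leading homogeneous term is a classical device \cite{Be}; here it is done modulo polynomials and with moving centers. To pass from the current to the residual we use the splitting into near and far fields of \cite{AFFKMP,FKMP}. Measuring a BEM error through its potential was proposed in \cite{KPPRS}.

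The paper has the following structure. Section \ref{S:spaces} collects the spaces and potentials we need, and develops the expansions on which the blow-up rests. Section \ref{S:problem} states the EFIE and the basic properties of its solution. Section \ref{S:apost} contains the error bounds and the two counterexamples, and Section \ref{S:conc} the conclusions.

\section{Functional Spaces and Local Expansions}\label{S:spaces}

Throughout, we fix a wave number $k>0$, a polynomial degree $p\ge1$ and a shape-regularity constant $\sigma$. We write $A\preceq B$ if $A\le CB$ with $C$ depending only on $\Omega,k,p,\sigma$, and $B_r$ for the ball of radius $r$ about the origin.

\subsection{Geometry, spaces and traces}
Let $\Omega\subset\real^3$ be a bounded Lipschitz polyhedron with connected boundary $\Gamma$ and outer normal $\n$. The {\it faces} are the connected components of the set of points near which $\Gamma$ is flat. Near any point of $\Gamma$, taken as the origin, $\real^3\setminus\overline\Omega$ coincides with an open polyhedral cone $K$. Since $K$ lies above a Lipschitz graph, its section $G=K\cap\mathbb S^2$ is a simply connected spherical polygon with angles in $(0,2\pi)$. We call the faces of $\partial K$ its {\it sides}. A side is a plane, a half-plane or a sector.

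We refer to \cite{BC} for the operators $\grads$, $\curl_\Gamma$, $\divs$, $\curls$ and for the space $\X=\bm H^{-1/2}_{\rm div}(\Gamma)$, normed by
\[
\|\bv\|_{\X}^2=\|\bv\|_{\bm H_\parallel^{-1/2}(\Gamma)}^2+\|\divs\bv\|_{H^{-1/2}(\Gamma)}^2 .
\]
The trace $\ptrace\bE=\n\times(\bE\times\n)|_\Gamma$ maps $\bm H(\curl,\Omega)$ continuously into the dual $\X'=\bm H^{-1/2}_{\rm curl}(\Gamma)$. All duality pairings are bilinear. Let $\Hd\subset\X$ be the space of tangential fields $\bv$ such that
\[
\underline\bv:=(\bv,\divs\bv)\in L^2(\Gamma)^4 .
\]

A {\it Maxwell field} in an open set is a square integrable pair $\Phi=(\bE,\bH)$ with
\begin{equation}\label{eq:maxwell}
\curl\bE=ik\bH,\qquad\curl\bH=-ik\bE .
\end{equation}
Its components solve the Helmholtz equation and are real analytic. If $\n\times\bE=0$ on a flat piece of the boundary, then $\Phi$ extends across it as a Maxwell field. This {\it reflection} is odd for the tangential part of $\bE$ and the normal part of $\bH$, and even for the other components.

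\subsection{Potentials}
Let $G_k(\x,\y)=e^{ik|\x-\y|}/(4\pi|\x-\y|)$, let $\Psi g=\int_\Gamma G_k(\cdot,\y)g(\y)\,d\y$, and let $V_kg$ be the trace of $\Psi g$. Both act componentwise on vectors. The maps
\begin{equation}\label{eq:mapping}
\Psi:H^{-1/2}(\Gamma)\to H^1_{\rm loc}(\real^3),\qquad V_k:L^2(\Gamma)\to H^1(\Gamma)
\end{equation}
are continuous \cite{Co}. A current $\bv\in\X$ radiates the field $\Phi[\bv]=(\bE[\bv],\bH[\bv])$ given by
\[
\bE[\bv]=k^2\Psi\bv+\nabla\Psi\divs\bv,\qquad\bH[\bv]=-ik\curl\Psi\bv .
\]
By \eqref{eq:mapping}, for every bounded set $B\subset\real^3$,
\begin{equation}\label{eq:field}
\|\Phi[\bv]\|_{L^2(B)}\le C_B\|\bv\|_{\X}.
\end{equation}
Since $(\Delta+k^2)\Psi g=-g\,\delta_\Gamma$ and $\operatorname{div}\Psi\bv=\Psi\divs\bv$, we have, as distributions in $\real^3$,
\begin{equation}\label{eq:jumps}
\begin{gathered}
\curl\bE[\bv]=ik\bH[\bv],\qquad \curl\bH[\bv]+ik\bE[\bv]=-ik\,\bv\,\delta_\Gamma,\\
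\operatorname{div}\bE[\bv]=-(\divs\bv)\,\delta_\Gamma .
\end{gathered}
\end{equation}
In particular, $\ptrace\bE[\bv]$ is the same from both sides of $\Gamma$.

\subsection{Meshes and discrete spaces}
A closed triangle $T$ with diameter $h_T$ and barycenter $\x_T$ is {\it $\sigma$-regular} if $h_T^2\le\sigma|T|$. A {\it mesh} $\mesh$ is a conforming triangulation of $\Gamma$ into flat $\sigma$-regular triangles. We set $\h|_T=h_T$ and denote by $\omega_T$ the union of the elements touching $T$. These elements are bounded in number and comparable in size. As the intrinsic and Euclidean distances on $\Gamma$ are equivalent, there is $\delta\in(0,1)$, depending only on $\Omega$ and $\sigma$, such that
\begin{equation}\label{eq:delta}
\Gamma\cap(\x_T+B_{\delta h_T})\subset T,\qquad \dist(T,T')\ge2\delta h_T\quad\text{if }T\cap T'=\emptyset .
\end{equation}
The first property holds for every $\sigma$-regular triangle in $\Gamma$, and the second for any two elements of a mesh. We define the three-dimensional neighborhoods
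\[
O_T=\{\x\in\real^3:\dist(\x,T)<\delta h_T\},\qquad N_T=\bigcup_{T'\subset\omega_T}O_{T'} .
\]
By \eqref{eq:delta}, $O_T\cap\Gamma\subset\omega_T$, and $O_T$ meets $O_{T'}$ only if $T$ touches $T'$. Hence the sets $N_T$ have bounded overlap, and \eqref{eq:field} gives
\begin{equation}\label{eq:overlap}
\sum_{T\in\mesh}\|\Phi[\bv]\|_{L^2(N_T)}^2\preceq\|\bv\|_{\X}^2\qquad\text{for all }\bv\in\X .
\end{equation}

The discrete space $\XT(\mesh)$ is any subspace of $\Hd$ that consists of piecewise polynomials of degree at most $p$ and contains the lowest order Raviart--Thomas space $\RT(\mesh)$. This covers Raviart--Thomas and Brezzi--Douglas--Marini elements of any order.

Let $\PP$ be the space of $\complex^4$-valued polynomials of degree at most $p$ on a plane. With the disc $\Delta_T=\Gamma\cap(\x_T+B_{\delta h_T/2})$ we define the weak seminorm
\[
|g|_T=\sup\Big\{\Big|\int_Tg\cdot\varphi\Big|:\ \varphi\in C_c^\infty(\Delta_T)^4,\ h_T\|\nabla\varphi\|_{L^2(T)}\le1\Big\}.
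\]
Scaling and equivalence of norms on $\PP$ yield the usual inverse inequality
\begin{equation}\label{eq:polyinv}
\|q\|_{L^2(T)}\preceq|q|_T\qquad\text{for all }q\in\PP .
\end{equation}

\subsection{Series of homogeneous functions}
To extend \eqref{eq:polyinv} beyond polynomials we use the following compactness property. Let $\widehat T$ be a reference triangle.

\begin{definition}\label{D:profile}
Let $T_n$ be $\sigma$-regular triangles, $\Theta_n:\widehat T\to T_n$ affine bijections, and $g_n\in L^2(T_n)^4$. The sequence $(g_n,T_n)$ {\rm has a profile} if, along a subsequence, there are $q_n\in\PP$ and $\beta_n>0$ such that $\beta_n^{-1}(g_n-q_n)\circ\Theta_n$ converges in $L^2(\widehat T)$ to a function that is real analytic in the interior of $\widehat T$ and is not in $\PP$.
\end{definition}

It suffices to verify this property on a subsequence. It is unchanged if $g_n$ and $T_n$ are translated or dilated together, or if $g_n$ is replaced by $\beta_n^{-1}(g_n-q_n)$ with $q_n\in\PP$ and $\beta_n>0$.

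\begin{lemma}[Triangles of fixed size]\label{L:fixed}
Let $S$ be a face, a plane, a half-plane or a sector, and let $B$ be a ball. Let $T_n\subset\overline S\cap\overline B$ be $\sigma$-regular with $\inf_nh_{T_n}>0$. If $g_n\to g$ in $L^2(S\cap B)$, where $g$ is real analytic in $S$ and $g\notin\PP$, then $(g_n,T_n)$ has a profile.
\end{lemma}

\begin{proof}
A subsequence of $\Theta_n$ converges to a nondegenerate affine map $\Theta$, which sends the interior of $\widehat T$ into $S$. Then $g_n\circ\Theta_n\to g\circ\Theta$ in $L^2(\widehat T)$. Since $S$ is connected, $g$ agrees with no element of $\PP$ on an open subset.
\end{proof}

Now let $S$ be a plane, a half-plane or a sector, with apex $0$. A {\it scale} on $S$ consists of
\begin{itemize}
\item a set of exponents $\mathbb N_0\subset\Lambda\subset\real$ such that $\Lambda\cap(-\infty,t]$ is finite for every $t$;
\item for each $\lambda\in\Lambda$, a finite-dimensional normed space $\HH_\lambda$ of real analytic functions $S\to\complex^4$ that are homogeneous of degree $\lambda$. For $\lambda=0,\dots,p$ it must contain the homogeneous polynomials of that degree.
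\end{itemize}
For $\varrho>0$, let $\BB(\varrho)$ be the Banach space of formal series $g=\sum_\lambda g_\lambda$, $g_\lambda\in\HH_\lambda$, with
\[
\|g\|_\varrho=\sum_{\lambda\in\Lambda}\varrho^\lambda\|g_\lambda\|<\infty .
\]
It contains $\PP$, and dilations act by $g(t\,\cdot)=\sum_\lambda t^\lambda g_\lambda$.

\begin{lemma}[Rescaling]\label{L:zoom}
Let $g_n\to g$ in $\BB(\varrho)$ with $g\notin\PP$, and let $0<t_n\to0$. Along a subsequence there are $q_n\in\PP$ and $\beta_n>0$ such that
\[
\beta_n^{-1}\big(g_n(t_n\,\cdot)-q_n\big)\to g^*\quad\text{in }\BB(2),
\]
where $g^*$ is a finite sum which, as a function on $S$, is not in $\PP$.
\end{lemma}

\begin{proof}
For $\lambda=0,\dots,p$ fix a projection $\pi_\lambda$ of $\HH_\lambda$ onto the homogeneous polynomials. After subtracting polynomials we may assume $\pi_\lambda g_{n,\lambda}=\pi_\lambda g_\lambda=0$. Choose $\lambda_0$ with $g_{\lambda_0}\ne0$, let $\lambda_1>\lambda_0$ be the next exponent, and set
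\[
\beta_n=\sum_{\lambda\le\lambda_0}t_n^\lambda\|g_{n,\lambda}\| .
\]
For large $n$ we have $\beta_n\ge\frac12\|g_{\lambda_0}\|t_n^{\lambda_0}$, and therefore
\[
\sum_{\lambda>\lambda_0}(2t_n)^\lambda\|g_{n,\lambda}\|\le(2t_n/\varrho)^{\lambda_1}\|g_n\|_\varrho=o(\beta_n).
\]
The remaining part $\beta_n^{-1}\sum_{\lambda\le\lambda_0}t_n^\lambda g_{n,\lambda}$ lies on the unit sphere of a finite-dimensional space. A subsequence converges to some $g^*\ne0$ with $\pi_\lambda g^*_\lambda=0$. Homogeneous functions of different degrees are linearly independent, so $g^*\notin\PP$.
\end{proof}

We need two {\it monomial scales}. In Cartesian coordinates $(z,s)$, their series and norms are
\[
g=\sum_{a,b}c_{ab}z^as^b,\qquad\|g\|_\varrho=\sum_{a,b}|c_{ab}|\varrho^{a+b},\qquad c_{ab}\in\complex^4 .
\]
In the {\it flat scale}, $S=\real^2$ and $a,b\in\mathbb N_0$. In the {\it edge scale} of angle $\alpha\in(0,2\pi)$, $S=\{s>0\}$, $a\in\mathbb N_0$ and
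\[
b\in\mathbb N_0\cup\{m\pi/\alpha+l-1:\ m\in\mathbb N,\ l\in\mathbb N_0\}.
\]
Note that $\min b>-\frac12$. These scales have the following properties.
\begin{enumerate}
\item[(a)] Summation maps $\BB(\varrho)$ continuously into $L^2(S\cap[-\varrho,\varrho]^2)$. The sum determines the series, because the lowest term $g_\lambda$ is the limit of $t^{-\lambda}g(t\,\cdot)$ as $t\to0$.
\item[(b)] $\|Pg\|_\varrho\le\|P\|_\varrho\|g\|_\varrho$ for every scalar polynomial $P$.
\item[(c)] Let $g_n\to g$ in $\BB(\varrho)$ and $\y_n\to0$, with $\y_n\in\{s=0\}$ in the edge scale. Then $g_n(\y_n+\cdot)\to g$ in $\BB(\varrho/2)$. Indeed, by the binomial theorem these translations are uniformly bounded from $\BB(\varrho)$ to $\BB(\varrho/2)$ once $|\y_n|\le\varrho/2$, and they converge to the identity on finite sums.
\item[(d)] Taylor expansion about $(0,1)$ maps the edge space $\BB(2)$ continuously into the flat space $\BB(1/2)$, because $\sum_j|\binom bj|2^{-j}\le2^{|b|}$.
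\end{enumerate}

\begin{lemma}[Flat points and edge points]\label{L:edge}
In a monomial scale, let $g_n\to g$ in $\BB(\varrho)$ with $g\notin\PP$. If the $\sigma$-regular triangles $T_n\subset\overline S$ shrink to the origin, then $(g_n,T_n)$ has a profile.
\end{lemma}

\begin{proof}
Consider first the flat scale. By (c) we may translate so that $0\in T_n$. Apply Lemma \ref{L:zoom} with $t_n=h_{T_n}$. The triangles $T_n/t_n$ have diameter one and lie in $\overline B_1$, so (a) and Lemma \ref{L:fixed} give a profile.

In the edge scale, let $(z_n,s_n)$ be a point of $T_n$ closest to $\{s=0\}$. By (c) we may assume $z_n=0$. Apply Lemma \ref{L:zoom} with $t_n=s_n+h_{T_n}$, so that $T_n/t_n\subset\overline B_1$. If the diameters of these triangles are bounded below along a subsequence, we conclude by (a) and Lemma \ref{L:fixed}. Otherwise they shrink to $(0,1)$. By (d), the rescaled functions converge in the flat scale centered at that point. Their limit $g^*$ is analytic in $S$, hence not in $\PP$ near $(0,1)$, and the first case applies.
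\end{proof}

\subsection{Expansions in cones}
Let $K$ be the exterior cone at a point of $\Gamma$, and let $S$ be one of its sides. To each $\y\in\overline S$ with $|\y|=1$ we attach a monomial scale $\BB_{\y}$ centered at $\y$. It is the flat scale if $\y\in S$. Otherwise $\y$ lies on an edge of $K$, and we take the edge scale whose angle $\alpha$ is the dihedral angle of $K$ there. We use the same notation for functions with any number of components. In this subsection, constants $C$ may depend on $K,S,\y,k$ and on the radius $r_0$ below.

\begin{lemma}[Harmonic functions]\label{L:harmonic}
For all sufficiently small $\varrho_{\y}>0$ the following holds. If $\psi\in H^1(K\cap B_3)$ is harmonic and satisfies the homogeneous Dirichlet condition, or the homogeneous Neumann condition, on $\partial K\cap B_3$, then
\[
\big\|\nabla\psi|_S\big\|_{\BB_{\y}(\varrho_{\y})}\le C\|\psi\|_{L^2(K\cap B_3)} .
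\]
\end{lemma}

\begin{proof}
If $\y\in S$, reflect $\psi$ across $S$ and use the Cauchy estimates for harmonic functions.

Otherwise, $K$ coincides in a ball $\y+B_\varepsilon$ with the wedge $\{0<\phi<\alpha\}$. Here $(s,\phi,z)$ are cylindrical coordinates centered at $\y$, and $S$ corresponds to $\phi=0$. Put $\mu=m\pi/\alpha$ and consider the homogeneous harmonic functions
\[
\psi_{ml}=s^\mu Q(z,s)\sin\mu\phi\quad(m\ge1)\qquad\text{or}\qquad\psi_{ml}=s^\mu Q(z,s)\cos\mu\phi\quad(m\ge0),
\]
in the Dirichlet and the Neumann case, respectively. The factor $Q$ is a multiple of $r^lC_l^{(\mu+1/2)}(z/r)$, where $r^2=z^2+s^2$, $l\in\mathbb N_0$, and $C_l^{(\mu+1/2)}$ is a Gegenbauer polynomial. It is a homogeneous polynomial of degree $l$ in $(z,s)$. We normalize it so that the $\psi_{ml}$ restrict to an orthonormal basis of Laplace--Beltrami eigenfunctions on the unit section of the wedge. Write $\nu=\mu+l$. Separation of variables, in which $\psi\in H^1$ excludes the radial factors $r^{-\nu-1}$, gives
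\[
\psi=\sum_{m,l}c_{ml}\psi_{ml},\qquad|c_{ml}|\le C^{\nu+1}\|\psi\|_{L^2(K\cap B_3)} .
\]
The series converges in $L^2(K\cap(\y+B_\varepsilon))$. By reflection, it converges locally uniformly on $S\cap(\y+B_\varepsilon)$ together with its gradient.

Restricting the normalization integral to $|z|\le s$ shows that $\|Q(\cdot,1)\|_{L^2(-1,1)}\le C^{\nu+1}$. Expanding $Q(\cdot,1)$ in Legendre polynomials, we see that the moduli of its coefficients sum to at most $C^{\nu+1}$, with a larger $C$. On $S$, the nonzero components of $\nabla\psi_{ml}$ are $\mu s^{\mu-1}Q$ in the Dirichlet case, and $\partial_z(s^\mu Q)$, $\partial_s(s^\mu Q)$ in the Neumann case. They belong to the edge scale and have norm at most $C^{\nu+1}\varrho^{\nu-1}$ in $\BB_{\y}(\varrho)$. There are $O(t^2)$ pairs $(m,l)$ with $\nu\le t$, so the series can be summed for small $\varrho$.
\end{proof}

For a Maxwell field we denote its boundary data by
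\[
w(\Phi)=\big(ik^{-1}\n\times\bH,\,-\n\cdot\bE\big)\in\complex^4 .
\]
The next result rests on the classical expansion into spherical TE and TM modes; see for instance \cite{KK}, and \cite{CD} for the singularities it produces. We derive it because we need bounds on all of its terms.

\begin{proposition}[Maxwell fields]\label{P:cone}
Let $kr_0\le1$, and let $Y$ be either $L^2(S\cap B_2)$ or one of the spaces $\BB_{\y}(\varrho_{\y})$. There are a scale on $S$, whose spaces $\HH_\lambda$ carry the norm of $Y$, and a radius $\varrho>0$ with the following property. Every Maxwell field $\Phi$ in $K\cap B_{r_0}$ with $\n\times\bE=0$ on $\partial K\cap B_{r_0}$ satisfies
\[
w(\Phi)=\sum_\lambda w_\lambda\quad\text{in $L^2$ near the apex of $S$},\qquad\sum_\lambda\varrho^\lambda\|w_\lambda\|_Y\le C\|\Phi\|_{L^2(K\cap B_{r_0})} .
\]
The terms $w_\lambda\in\HH_\lambda$ depend linearly on $\Phi$ and do not depend on $Y$.
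\end{proposition}

\begin{proof}
We write $\x=r\theta$ with $\theta\in G$, and argue in three steps.

\step1 {\it Separation of variables.} Let $Z$ be a real, $L^2$-normalized Dirichlet or Neumann eigenfunction of the Laplace--Beltrami operator on $G$, with eigenvalue $\nu(\nu+1)$, $\nu\ge0$. Set
\[
\bZ_1=Z\theta,\qquad\bZ_2=\nabla_\theta Z,\qquad\bZ_3=\theta\times\nabla_\theta Z .
\]
As $G$ is simply connected, the tangential $L^2$-fields on $G$ split orthogonally into $\nabla_\theta H^1_0(G)$ and $\theta\times\nabla_\theta H^1(G)$. Hence the Dirichlet fields $\bZ_1,\bZ_2$ and the nonzero Neumann fields $\bZ_3$ form an orthogonal basis of $L^2(G)^3$, in which we expand $\bE(r\,\cdot)$. Exchanging Dirichlet and Neumann gives a second orthogonal basis, in which we expand $\bH(r\,\cdot)$. For a function $\varphi(r)$,
\begin{gather*}
\curl(\varphi\bZ_1)=-\frac\varphi r\bZ_3,\qquad\curl(\varphi\bZ_2)=\frac{(r\varphi)'}r\bZ_3,\\
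\curl(\varphi\bZ_3)=-\frac{\nu(\nu+1)\varphi}r\bZ_1-\frac{(r\varphi)'}r\bZ_2 .
\end{gather*}

Let $Z$ be a Dirichlet eigenfunction. Denote by $a_1(r),a_2(r)$ the coefficients of $\bE$ along $\bZ_1,\bZ_2$, and by $a_3(r)$ that of $\bH$ along $\bZ_3$. Take $\varphi\in C_c^\infty(0,r_0)$. We test the second equation in \eqref{eq:maxwell} with $\varphi\bZ_1$ and $\varphi\bZ_2$, whose tangential traces vanish. We test the first with $\varphi\bZ_3$, using $\n\times\bE=0$. The result is
\[
ikr\,a_1=\nu(\nu+1)a_3,\qquad ikr\,a_2=(ra_3)',\qquad ikr\,a_3=(ra_2)'-a_1 .
\]
Thus $(a_1\bZ_1+a_2\bZ_2,\,a_3\bZ_3)$ is itself a Maxwell field, and $a_3$ solves the spherical Bessel equation of order $\nu$. Since $ra_1\in L^2(0,r_0)$, the solution that behaves like $r^{-\nu-1}$ is excluded. Therefore $a_3=c\,r^\nu J(r)$, where
\[
J(r)=\sum_{l\ge0}\frac{(-k^2r^2/4)^l}{l!\,(\nu+\frac32)(\nu+\frac52)\cdots(\nu+l+\frac12)} .
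\]
For a nonconstant Neumann eigenfunction, the same argument applies to the Maxwell field $(\bH,-\bE)$; now it is $\varphi\bZ_3$ whose tangential trace vanishes. For the constant eigenfunction, testing the first equation with $\varphi\bZ_1$ shows that the coefficient of $\bH$ is zero.

Enumerate all nonconstant eigenfunctions by $j$, and put $\psi_j=r^{\nu_j}Z_j(\theta)$ and $\bm m_j=J_j\,\x\times\nabla\psi_j$. We have obtained an orthogonal expansion $\Phi=\sum_jc_j\Phi_j$ in $L^2(K\cap B_{r_0})$, where
\[
\Phi_j=(ik^{-1}\curl\bm m_j,\ \bm m_j)\qquad\text{or}\qquad\Phi_j=(-\bm m_j,\ ik^{-1}\curl\bm m_j).
\]
By reflection, $w(\Phi)=\sum_jc_jw(\Phi_j)$ locally uniformly on $S\cap B_{r_0}$. We have $\inf_j\nu_j>0$, and $J_j\ge\frac56$ on $(0,r_0)$ because $kr_0\le1$. Bessel's inequality then gives
\begin{equation}\label{eq:cj}
|c_j|\le C^{\nu_j+1}\|\Phi\|_{L^2(K\cap B_{r_0})} .
\end{equation}

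\step2 {\it Bounds for one mode.} The function $\psi_j$ is harmonic and homogeneous, so $\psi_j=\nu_j^{-1}\x\cdot\nabla\psi_j$ and
\[
\curl\bm m_j=-k^2J_j\psi_j\,\x-\nabla\big(((\nu_j+1)J_j+rJ_j')\psi_j\big).
\]
Inserting the power series of $J_j$ in $r^2=|\x|^2$, we obtain
\[
w(\Phi_j)=\sum_{l\ge0}A_{jl}\nabla\psi_j\quad\text{on }S .
\]
Here $A_{jl}$ is a matrix of homogeneous polynomials of degree $l$, and the moduli of its coefficients sum to at most $(1+\nu_j)C^{l+1}$. We claim that
\begin{equation}\label{eq:mode}
\|A_{jl}\nabla\psi_j\|_Y\le C^{\nu_j+l+1}.
\end{equation}
For $Y=\BB_{\y}(\varrho_{\y})$ this follows from Lemma \ref{L:harmonic} and property (b). For $Y=L^2(S\cap B_2)$, cover $\overline S\cap\mathbb S^2$ by finitely many of the neighborhoods in Lemma \ref{L:harmonic}. Property (a) bounds the $L^2$-norm of $\nabla\psi_j$ on a fixed annulus $S\cap\{1-\varepsilon<r<1+\varepsilon\}$ by $C^{\nu_j+1}$. Since $\nabla\psi_j$ is homogeneous of degree $\nu_j-1$ and $\inf_j\nu_j>0$, a bound of the same form holds on $S\cap B_2$. This proves \eqref{eq:mode}.

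\step3 {\it Collecting terms.} Let $\Lambda=\mathbb N_0\cup\{\nu_j-1+l\}_{j,l}$. Let $\HH_\lambda$ be spanned by the functions $A_{jl}\nabla\psi_j$ with $\nu_j-1+l=\lambda$ and, if $\lambda\in\mathbb N_0$, by the homogeneous polynomials of degree $\lambda$. By Weyl's law there are $O(t^2)$ indices with $\nu_j\le t$, so this is a scale. Set
\[
w_\lambda=\sum_{\nu_j-1+l=\lambda}c_jA_{jl}\nabla\psi_j .
\]
By \eqref{eq:cj} and \eqref{eq:mode},
\[
\sum_{j,l}\varrho^{\nu_j-1+l}|c_j|\,\|A_{jl}\nabla\psi_j\|_Y\le C\varrho^{-1}\|\Phi\|_{L^2(K\cap B_{r_0})}\sum_{j,l}(C\varrho)^{\nu_j+l},
\]
and the last sum is finite for small $\varrho$. For $Y=L^2(S\cap B_2)$, this shows that the double series converges absolutely in $L^2(S\cap B_{2\varrho})$, which justifies its rearrangement.
\end{proof}

\section{Problem Setting}\label{S:problem}

Given $\f\in\X'$, the EFIE asks for $\bu\in\X$ such that
\begin{equation}\label{eq:EFIE}
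a(\bu,\bv)=\langle\f,\bv\rangle\qquad\text{for all }\bv\in\X,
\end{equation}
where
\[
a(\bu,\bv)=\langle V_k\divs\bu,\divs\bv\rangle-k^2\langle\ptrace\Psi\bu,\bv\rangle=-\langle\ptrace\bE[\bu],\bv\rangle .
\]
As in \cite{NS}, we assume that $k$ is {\it nonresonant}: the only Maxwell field in $\Omega$ with $\ptrace\bE=0$ is zero. Then $\bu\mapsto\ptrace\bE[\bu]$ is an isomorphism from $\X$ onto $\X'$ \cite{HS}. A {\it Galerkin solution} is a field $\bU\in\XT(\mesh)$ such that
\begin{equation}\label{eq:galerkin}
a(\bU,\bV)=\langle\f,\bV\rangle\qquad\text{for all }\bV\in\XT(\mesh).
\end{equation}

Let $D\supset\overline\Omega$ be a bounded open set such that $D\setminus\overline\Omega$ is connected. Every neighborhood of $\overline\Omega$ contains such a set. An {\it incident field} is a Maxwell field $\Phi^{inc}=(\bE^{inc},\bH^{inc})$ in $D$, and the corresponding right-hand side is $\f=\ptrace\bE^{inc}$. For $M\ge1$ we define the class of incident fields
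\[
\II_M=\big\{\Phi^{inc}\ne0:\ \|\Phi^{inc}\|_{L^2(D)}\le M\|\Phi^{inc}\|_{L^2(\Omega)}\big\}.
\]

\begin{remark}[Plane waves and other sources]\rm
By analyticity, every nonzero incident field belongs to some $\II_M$. This includes the field of any source at positive distance from $\Omega$, as long as the field does not vanish in $\Omega$. A plane wave has constant modulus. Hence all plane waves, whatever their direction and polarization, belong to $\II_M$ with $M=(|D|/|\Omega|)^{1/2}$.
\end{remark}

\begin{lemma}[Total field]\label{L:total}
Let $\bu$ solve \eqref{eq:EFIE} for an incident field $\Phi^{inc}$, and let $\Phi=\Phi^{inc}+\Phi[\bu]$.
\begin{enumerate}
\item[(i)] $\Phi$ is a Maxwell field in $D\setminus\overline\Omega$, and its exterior traces satisfy $\n\times\bE=0$ and $w(\Phi)=\underline\bu$.
\item[(ii)] For every open set $D'$ with $\overline\Omega\subset D'\subset D$,
\[
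\|\underline\bu\|_{L^2(\Gamma)}+\|\Phi\|_{L^2(D')}\le C_{D'}\|\Phi^{inc}\|_{L^2(D')} .
\]
\item[(iii)] $\underline\bu$ is real analytic on each face $F$. If $\Phi^{inc}\ne0$, then $\underline\bu|_F\notin\PP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{eq:EFIE} says that $\ptrace\bE=0$. By nonresonance $\Phi=0$ in $\Omega$, and (i) follows from \eqref{eq:jumps}.

The bound for $\Phi$ in (ii) follows from \eqref{eq:field} and $\|\bu\|_{\X}\preceq\|\f\|_{\X'}\preceq\|\Phi^{inc}\|_{L^2(\Omega)}$. On a Lipschitz polyhedron, the fields in $\bm H(\curl)\cap\bm H(\operatorname{div})$ with vanishing tangential trace, or with vanishing normal trace, embed continuously into $\bm H^s$ for some $s>\frac12$ \cite[Prop.~3.7]{ABDG}. We apply this in a large cube with $\overline\Omega$ removed, to $\chi\bE$ and $\chi\bH$, where $\chi\in C_c^\infty(D')$ equals one near $\Gamma$. Note that $\n\cdot\bH=0$ because $\n\times\bE=0$. The trace theorem gives the bound for $\underline\bu$.

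Analyticity on $F$ follows by reflection. Suppose that $\underline\bu|_F\in\PP$, and choose coordinates with $F\subset\{x_3=0\}$. By (i), the whole exterior trace $\Phi_0$ of $\Phi$ on $F$ is a polynomial of degree at most $p$. Equations \eqref{eq:maxwell} and $\operatorname{div}\bE=\operatorname{div}\bH=0$ give $\partial_3\Phi=L\Phi$, where $L$ is a differential operator in $(x_1,x_2)$ with constant coefficients. It maps the finite-dimensional space of polynomials of degree at most $p$ into itself. Taylor expansion in $x_3$ shows that, on the exterior side of $F$, the field $\Phi$ agrees locally with the entire function $\Phi^*=\exp(x_3L)\Phi_0$.

By analytic continuation, $\Phi^*$ solves \eqref{eq:maxwell} in $\real^3$ and equals $\Phi$ in the connected set $D\setminus\overline\Omega$. Hence $\ptrace\bE^*=0$ on all of $\Gamma$. Nonresonance gives $\Phi^*=0$ in $\Omega$, and thus everywhere. It follows that $\bu=0$ and $\f=0$. Using nonresonance once more, we get $\Phi^{inc}=0$ in $\Omega$, and so in $D$.
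\end{proof}

\section{A Posteriori Error Analysis}\label{S:apost}

For $\bU\in\XT(\mesh)$ we consider the residual
\[
\bR=\f+\ptrace\bE[\bU]=\f+k^2\ptrace\Psi\bU+\grads V_k\divs\bU
\]
and the indicators and estimator of \cite{NS},
\[
\eta_\mesh^2(\bU,T)=h_T\|\bR\|_{L^2(T)}^2+h_T\|\curls\bR\|_{L^2(T)}^2,\qquad\eta_\mesh^2(\bU)=\sum_{T\in\mesh}\eta_\mesh^2(\bU,T).
\]
In this section $\f$ is always the tangential trace of a field that is smooth near $\Gamma$, so these quantities are finite by \eqref{eq:mapping}. For $\bv\in\Hd$ we also define the seminorm $\zeta_T$ by
\[
\zeta_T^2(\bv)=h_T\|\ptrace\bE[\bv]\|_{L^2(T)}^2+h_T\|\curls\ptrace\bE[\bv]\|_{L^2(T)}^2 .
\]
Since $\f=-\ptrace\bE[\bu]$, we have $\eta_\mesh(\bU,T)=\zeta_T(\bu-\bU)$ whenever $\bu\in\Hd$.

\subsection{Upper Bound}
The upper bound is due to Nochetto and Stamm. We recall why it covers all the spaces $\XT(\mesh)$. It is shown in \cite[\S4.1]{NS} that every $\bv\in\X$ can be written as $\bv=\bV+\bm\xi+\curl_\Gamma\varphi$ with $\bV\in\RT(\mesh)$, $\varphi\in H^{1/2}(\Gamma)$ and
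\[
\|\h^{-1/2}\bm\xi\|_{L^2(\Gamma)}+\|\h^{-1/2}\varphi\|_{L^2(\Gamma)}\preceq\|\bv\|_{\X}.
\]
As $\RT(\mesh)\subset\XT(\mesh)$, a Galerkin solution satisfies
\[
|a(\bu-\bU,\bv)|=\Big|\int_\Gamma\bR\cdot\bm\xi+\int_\Gamma\varphi\curls\bR\Big|\preceq\eta_\mesh(\bU)\|\bv\|_{\X}.
\]
The well-posedness of \eqref{eq:EFIE} now yields the following.

\begin{theorem}[Upper bound {\cite[Theorem 4.3]{NS}}]\label{T:upper}
There is $C_1$, depending only on $\Omega,k,\sigma$, such that every Galerkin solution satisfies $\|\bu-\bU\|_{\X}\le C_1\eta_\mesh(\bU)$.
\end{theorem}

\subsection{Inverse Inequality for the Exact Current}
We now extend \eqref{eq:polyinv} from $\PP$ to $\underline\bu+\PP$.

\begin{theorem}[Inverse inequality]\label{T:inverse}
There is $C_0$, depending only on $\Omega,D,k,p,\sigma$ and $M$, such that the solution $\bu$ for any incident field in $\II_M$ satisfies
\[
\|\underline\bu-q\|_{L^2(T)}\le C_0\,|\underline\bu-q|_T
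\]
for all $\sigma$-regular triangles $T\subset\Gamma$ and all $q\in\PP$.
\end{theorem}

\begin{proof}
Suppose not. Then there are $\Phi_n^{inc}\in\II_M$, triangles $T_n$ and $q_n\in\PP$ with
\begin{equation}\label{eq:contra}
\|\underline\bu_n-q_n\|_{L^2(T_n)}>n\,|\underline\bu_n-q_n|_{T_n}.
\end{equation}
We derive a contradiction in three steps.

\step1 {\it Convergence of the data.} Normalize so that $\|\Phi_n^{inc}\|_{L^2(\Omega)}=1$. These fields are bounded in $L^2(D)$. By interior estimates, a subsequence converges locally uniformly in $D$ to an incident field $\Phi^{inc}$ with $\|\Phi^{inc}\|_{L^2(\Omega)}=1$. Fix an open set $D'\Subset D$ containing $\overline\Omega$. By Lemma \ref{L:total}, the total fields and the currents satisfy
\[
\Phi_n\to\Phi\ \text{ in }L^2(D'),\qquad\underline\bu_n\to\underline\bu\ \text{ in }L^2(\Gamma),
\]
and $\underline\bu$ agrees with no element of $\PP$ on any open subset of a face.

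\step2 {\it The sequence $(\underline\bu_n,T_n)$ has a profile.} We pass to subsequences without mention. We may assume that all $T_n$ lie in one closed face. If their diameters are bounded below, Lemma \ref{L:fixed} applies.

Otherwise the $T_n$ shrink to a point of $\Gamma$, which we take as the origin. They lie in the closure of one side $S$ of the exterior cone $K$ at this point. Set
\[
t_n=h_{T_n}+\dist(0,T_n)\to0,\qquad T_n'=T_n/t_n\subset\overline S\cap\overline B_1 .
\]
There are two cases:
\begin{itemize}
\item[(A)] the diameters of $T_n'$ are bounded below, and we put $Y=L^2(S\cap B_2)$;
\item[(B)] the $T_n'$ shrink to a point $\y\in\overline S$ with $|\y|=1$, and we put $Y=\BB_{\y}(\varrho_{\y})$.
\end{itemize}
Apply Proposition \ref{P:cone} to $\Phi_n$ and $\Phi$, with this $Y$ and a small $r_0$. By Step 1, the series of $\underline\bu_n$ converge in $\BB(\varrho)$ to the series of $\underline\bu$, which is not in $\PP$. Lemma \ref{L:zoom} provides $\tilde q_n\in\PP$ and $\beta_n>0$ such that
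\[
g_n:=\beta_n^{-1}\big(\underline\bu_n(t_n\,\cdot)-\tilde q_n\big)\to g^*\quad\text{in }\BB(2),
\]
where $g^*$ is real analytic in $S$ and not in $\PP$. The spaces $\HH_\lambda$ carry the norm of $Y$ and the exponents are bounded below, so $g_n\to g^*$ in $Y$. Therefore $(g_n,T_n')$ has a profile, by Lemma \ref{L:fixed} in case (A) and by Lemma \ref{L:edge} in case (B). Hence so does $(\underline\bu_n,T_n)$.

\step3 {\it Conclusion.} Let $\hat g_n\to\hat g$ in $L^2(\widehat T)$ be the sequence given by Definition \ref{D:profile}. By shape regularity there is a fixed disc $\widehat\Delta$ with $\Theta_n(\widehat\Delta)\subset\Delta_{T_n}$. Let $|\cdot|_*$ and $\|\cdot\|$ be the norms of $H^{-1}(\widehat\Delta)$ and $L^2(\widehat T)$. Transforming \eqref{eq:contra} to $\widehat T$, we find $\hat q_n\in\PP$ with
\[
|\hat g_n-\hat q_n|_*\preceq n^{-1}\|\hat g_n-\hat q_n\| .
\]
The span of $\hat g$ and $\PP$ is a finite-dimensional space of analytic functions, so $|\cdot|_*$ is a norm on it. Consequently, with $C$ independent of $n$,
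\[
\|\hat g-\hat q_n\|\le C|\hat g-\hat q_n|_*\le Cn^{-1}\|\hat g-\hat q_n\|+C\|\hat g-\hat g_n\| .
\]
Thus $\hat q_n\to\hat g$, which contradicts $\hat g\notin\PP$.
\end{proof}

\subsection{Lower Bound}
Two local estimates link a current, its field and its residual. They hold for arbitrary $\bv\in\Hd$.

\begin{lemma}[The field controls the current]\label{L:jump}
For all $\bv\in\Hd$ and $T\in\mesh$,
\[
h_T^{1/2}|\underline\bv|_T\preceq\|\Phi[\bv]\|_{L^2(O_T)} .
\]
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\Delta_T)^4$ with $h_T\|\nabla\varphi\|_{L^2(T)}\le1$, and choose coordinates with $T\subset\{x_3=0\}$. Fix $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\chi(0)=1$, and define $\bm\xi$ and $\xi_4$, with values in $\complex^3$ and $\complex$, by
\[
(\bm\xi,\xi_4)(\x)=\varphi(x_1,x_2)\,\chi\big(x_3/(\delta h_T)\big).
\]
This function is supported in $\x_T+B_{\delta h_T}\subset O_T$, a ball that meets $\Gamma$ only in $T$. By the Poincar\'e inequality, its norm in $H^1(\real^3)$ is $\preceq h_T^{-1/2}$. From \eqref{eq:jumps},
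\[
\int_T\underline\bv\cdot\varphi=\int_{O_T}\Big(ik^{-1}\bH[\bv]\cdot\curl\bm\xi-\bE[\bv]\cdot\bm\xi+\bE[\bv]\cdot\nabla\xi_4\Big),
\]
and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

The second estimate is a local Maxwell version of \cite[Theorem 3.1]{AFFKMP}.

\begin{lemma}[Near and far fields]\label{L:nearfar}
For all $\bv\in\Hd$ and $T\in\mesh$,
\[
\zeta_T(\bv)\preceq\|\Phi[\bv]\|_{L^2(O_T)}+h_T^{1/2}\|\underline\bv\|_{L^2(\omega_T)} .
\]
\end{lemma}

\begin{proof}
For $g=(\bm g,g_4)\in L^2(\Gamma)^3\times L^2(\Gamma)$ define
\begin{align*}
\mathcal Fg&=\big(k^2\Psi\bm g+\nabla\Psi g_4,\ -ik\curl\Psi\bm g\big)&&\text{in }\real^3,\\
\mathcal Rg&=\big(k^2\ptrace\Psi\bm g+\grads V_kg_4,\ k^2\curls\ptrace\Psi\bm g\big)&&\text{on }T .
\end{align*}
Then $\mathcal F\underline\bv=\Phi[\bv]$ and $\zeta_T(\bv)=h_T^{1/2}\|\mathcal R\underline\bv\|_{L^2(T)}$. Split $\underline\bv=g^{\rm near}+g^{\rm far}$, where $g^{\rm near}$ equals $\underline\bv$ on $\omega_T$ and vanishes elsewhere.

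By \eqref{eq:mapping}, the embedding $L^{4/3}(\Gamma)\subset H^{-1/2}(\Gamma)$ and H\"older's inequality,
\begin{gather*}
\|\mathcal Rg^{\rm near}\|_{L^2(T)}\preceq\|\underline\bv\|_{L^2(\omega_T)},\\
\|\mathcal Fg^{\rm near}\|_{L^2(O_T)}\preceq\|g^{\rm near}\|_{L^{4/3}(\Gamma)}\preceq h_T^{1/2}\|\underline\bv\|_{L^2(\omega_T)} .
\end{gather*}
Since $g^{\rm far}$ vanishes on $O_T\cap\Gamma$, the components of $\mathcal Fg^{\rm far}$ solve the Helmholtz equation in $O_T$. Moreover $|\mathcal Rg^{\rm far}|\preceq|\mathcal Fg^{\rm far}|$ pointwise on $T$. As $kh_T\preceq1$, the interior estimate for the Helmholtz equation gives
\[
h_T^{1/2}\|\mathcal Rg^{\rm far}\|_{L^2(T)}\preceq h_T^{3/2}\|\mathcal Fg^{\rm far}\|_{L^\infty(T)}\preceq\|\mathcal Fg^{\rm far}\|_{L^2(O_T)} .
\]
It remains to insert $\mathcal Fg^{\rm far}=\Phi[\bv]-\mathcal Fg^{\rm near}$.
\end{proof}

If $\bv$ is a polynomial of degree at most $p$ on each element of $\omega_T$, the two lemmas and \eqref{eq:polyinv} give
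\begin{equation}\label{eq:discinv}
\zeta_T(\bv)\preceq\|\Phi[\bv]\|_{L^2(N_T)} .
\end{equation}
Theorem \ref{T:inverse} lets us treat the error $\bu-\bU$ in the same way. This is our main result. Note that $\Phi[\bu-\bU]$ is the difference between the exact and the computed electromagnetic field.

\begin{theorem}[Local and global lower bounds without oscillation]\label{T:main}
There are constants $C_2,C_3$, depending only on $\Omega,D,k,p,\sigma$ and $M$, with the following property. Let $\bu$ solve \eqref{eq:EFIE} for an incident field in $\II_M$. Then, for every mesh $\mesh$ and every $\bU\in\XT(\mesh)$,
\begin{align}
\eta_\mesh(\bU,T)&\le C_2\,\|\Phi[\bu-\bU]\|_{L^2(N_T)}\qquad\text{for all }T\in\mesh,\label{eq:local}\\
\eta_\mesh(\bU)&\le C_3\,\|\bu-\bU\|_{\X}.\label{eq:global}
\end{align}
In particular, every Galerkin solution satisfies
\[
C_1^{-1}\|\bu-\bU\|_{\X}\le\eta_\mesh(\bU)\le C_3\|\bu-\bU\|_{\X}.
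\]
For plane waves, all constants depend only on $\Omega,k,p,\sigma$.
\end{theorem}

\begin{proof}
Let $\bv=\bu-\bU$, which lies in $\Hd$ by Lemma \ref{L:total}. On each element $T'$ we have $\underline\bU|_{T'}\in\PP$. Theorem \ref{T:inverse} and Lemma \ref{L:jump} therefore give
\[
h_{T'}^{1/2}\|\underline\bv\|_{L^2(T')}\le C_0h_{T'}^{1/2}|\underline\bv|_{T'}\preceq C_0\|\Phi[\bv]\|_{L^2(O_{T'})} .
\]
Inserting this into Lemma \ref{L:nearfar}, for all $T'\subset\omega_T$, proves \eqref{eq:local}. Summing the squares and using \eqref{eq:overlap} proves \eqref{eq:global}. The upper bound is Theorem \ref{T:upper}. For plane waves, take for $D$ a ball containing $\overline\Omega$ and $M=(|D|/|\Omega|)^{1/2}$.
\end{proof}

Estimators that compare two discrete solutions are usually justified by a saturation assumption. Theorem \ref{T:main} removes the need for it, provided the second mesh is finer by a fixed factor.

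\begin{corollary}[Two-level estimate]
There are $\theta_0>0$ and $C_4$, with the same dependencies as $C_3$, such that the following holds for incident fields in $\II_M$. Let the mesh $\mesh'$ be a refinement of $\mesh$ with $\h'\le\theta_0\h$, and let $\bU'$ be a Galerkin solution on $\mesh'$. Then
\[
\|\bu-\bU\|_{\X}\le C_4\|\bU'-\bU\|_{\X}\qquad\text{for all }\bU\in\XT(\mesh).
\]
\end{corollary}

\begin{proof}
We apply Theorem \ref{T:upper} on $\mesh'$, then \eqref{eq:discinv} and \eqref{eq:overlap} to $\bU'-\bU$, and finally $\eta_{\mesh'}(\bU)\le\theta_0^{1/2}\eta_\mesh(\bU)$ and \eqref{eq:global}. This gives
\begin{align*}
\|\bu-\bU'\|_{\X}&\preceq\eta_{\mesh'}(\bU')\preceq\eta_{\mesh'}(\bU)+\|\bU'-\bU\|_{\X}\\
&\le C_3\theta_0^{1/2}\|\bu-\bU\|_{\X}+\|\bU'-\bU\|_{\X}.
\end{align*}
The claim follows from the triangle inequality if $\theta_0$ is small.
\end{proof}

\subsection{Sharpness}
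One might hope that \eqref{eq:global} holds with a constant independent of the incident field, or for all right-hand sides admitted in \cite{NS}. Both statements are false, even for Galerkin solutions.

\begin{proposition}[The constant depends on the incident field]
Fix a mesh on which \eqref{eq:galerkin} is uniquely solvable. There is no constant $C$ such that the Galerkin solution satisfies $\eta_\mesh(\bU)\le C\|\bu-\bU\|_{\X}$ for all finite sums of plane waves.
\end{proposition}

\begin{proof}
The traces of such sums are dense in $\X'$. Indeed, if $\bv\in\X$ annihilates them, the far-field pattern of $\bE[\bv]$ vanishes. By Rellich's lemma $\bE[\bv]=0$ outside $\overline\Omega$, so $\ptrace\bE[\bv]=0$ and $\bv=0$.

The mesh being fixed, $\|\bu-\bU\|_{\X}$ and $\|\ptrace\bE[\bU]\|_{L^2(\Gamma)}$ are bounded by multiples of $\|\f\|_{\X'}$. A constant $C$ as in the statement would thus give $\|\f\|_{L^2(\Gamma)}\le C'\|\f\|_{\X'}$ on a dense subspace, and hence $\X'\subset L^2(\Gamma)^3$. This is false, since $\X'$ contains $\grads H^{1/2}(\Gamma)$.
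\end{proof}

\begin{proposition}[Smooth data do not suffice]
Let $\XT(\mesh)=\RT(\mesh)$. There are $\f\in\ptrace\big(C^\infty(\real^3)^3\big)$ and uniformly shape-regular meshes $\mesh_n$ whose Galerkin solutions satisfy
\[
\eta_{\mesh_n}(\bU_n)\big/\|\bu-\bU_n\|_{\X}\to\infty .
\]
\end{proposition}

\begin{proof}
We use the following result \cite[Theorem 1.2]{BHH}. There is $h_0>0$ such that, on all meshes with $\h\le h_0$, problem \eqref{eq:galerkin} is uniquely solvable and
\begin{equation}\label{eq:cea}
\|\bu-\bU\|_{\X}\preceq\dist_{\X}(\bu,\RT(\mesh)).
\end{equation}
All meshes below are red--green refinements of a fixed mesh, so they share one $\sigma$.

\step1 {\it On any triangle $T$, the ratio $\zeta_T(\bv)/\|\bv\|_{\X}$ is unbounded over smooth tangential fields supported in the interior of $T$.} Let $\bm e$ be a unit vector tangent to $T$, let $\chi\ne0$ be a smooth function with such a support, and set $\bv_N=\chi e^{iN\bm e\cdot\x}\bm e$. As $N\to\infty$, $\|\bv_N\|_{L^2(T)}$ is constant, while $\|\bv_N\|_{\X}$ and $\|\divs\bv_N\|_{H^{-1/2}(\Gamma)}$ are of exact order $N^{1/2}$. Moreover $N^{-1/2}\divs\bv_N$ tends weakly to zero in $H^{-1/2}(\Gamma)$. On this space $V_0$ is elliptic and $V_k-V_0$ is compact. Hence, for large $N$,
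\[
cN\le|a(\bv_N,\overline{\bv_N})|\le\|\ptrace\bE[\bv_N]\|_{L^2(T)}\|\bv_N\|_{L^2(T)}
\]
with $c>0$, which proves the assertion.

\step2 {\it Construction.} Fix an open disc $\Delta$ whose closure lies in a face. We construct tangential fields $\bv_n\in C_c^\infty(\Delta)^3$ inductively, with partial sums $\bm s_n$ and $\bm s_0=0$. Take a uniform mesh with $\h\le h_0$, so fine that it has an element $T_n\subset\Delta$ whose patch is disjoint from $\operatorname{supp}\bm s_{n-1}$ and is left untouched by any amount of local refinement towards this support. By Step 1, choose $\bv_n\ne0$ supported in $T_n$ with
\[
\zeta_{T_n}(\bv_n)\ge n\|\bv_n\|_{\X},\qquad\|\bv_n\|_{C^n}\le\varepsilon_n ,
\]
where $\varepsilon_n\le2^{-n}$ is specified below in terms of the previous steps. Then refine towards $\operatorname{supp}\bm s_{n-1}$ until the Raviart--Thomas interpolation error of $\bm s_{n-1}$ in $\X$ is at most $\|\bv_n\|_{\X}$. This defines $\mesh_n$.

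Let $\bm S_n$ be the Galerkin approximation of $\bm s_n$ on $\mesh_n$. By \eqref{eq:cea}, both $\|\bm s_n-\bm S_n\|_{\X}$ and $\|\bm s_{n-1}-\bm S_n\|_{\X}$ are $\preceq\|\bv_n\|_{\X}$. The field $\bm s_{n-1}-\bm S_n$ is piecewise polynomial on $\omega_{T_n}$, so \eqref{eq:discinv} applies to it. Thus, with $C$ independent of $n$,
\[
\|\bm s_n-\bm S_n\|_{\X}\le C\|\bv_n\|_{\X},\qquad\zeta_{T_n}(\bm s_n-\bm S_n)\ge(n-C)\|\bv_n\|_{\X}.
\]

\step3 {\it Passage to the limit.} On the fixed mesh $\mesh_n$, both left-hand sides depend continuously on the exact current in $\Hd$. We may therefore choose the later $\varepsilon_m$, $m>n$, so small that both inequalities hold with $C+1$ in place of $C$ for $\bu=\sum_m\bv_m$ and its Galerkin approximation $\bU_n$. This imposes finitely many conditions on each $\varepsilon_m$. The ratio in the statement is then at least $(n-C-1)/(C+1)$.

Finally, $\bu$ is smooth with support in $\overline\Delta$. On the face containing $\Delta$, the datum $\f=-\ptrace\bE[\bu]$ is smooth, being a planar convolution of $G_k$ with smooth compactly supported functions. The field $\bE[\bu]$ is smooth in $\real^3\setminus\overline\Delta$. A partition of unity shows that $\f$ is the tangential trace of a smooth field in $\real^3$.
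\end{proof}

\section{Conclusions}\label{S:conc}

For scattering of an incident field by a perfectly conducting Lipschitz polyhedron, the estimator of \cite{NS} is equivalent to the error without any change or additional term. This holds on all shape-regular meshes and for every fixed polynomial degree. Along any sequence of such meshes, adaptive or not, the estimator and the error therefore converge at the same rate. Although the operator is nonlocal, a large indicator implies a large error of the computed field near that element.

The proof uses that the right-hand side comes from a solution of Maxwell's equations, and the counterexamples show that smoothness cannot replace this property. The constant in the lower bound is obtained by compactness, and we have no explicit estimate of its dependence on $k$, $p$ or $M$. Open surfaces, on which the current is in general not square integrable, and anisotropic meshes are not covered.

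\end{document}
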